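\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\newcommand\NN{\mathbb N}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\kk{\Bbbk}
\newcommand\cS{\mathcal S}
\newcommand\up{\mathord\uparrow}
\newcommand\dn{\mathord\downarrow}
\renewcommand\epsilon{\varepsilon}
\renewcommand\phi{\varphi}

\begin{document}

\title[Existence and decidability in real multiparameter persistence]
{Existence and decidability of data structures for real multiparameter
persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
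Finite encodings and fringe presentations were proposed by Miller as
exact data structures for persistent homology with several real
parameters.  This paper determines when semialgebraic data admit them,
and it locates a limit on what can be decided from them.

Over a real vector space ordered by a closed semialgebraic cone, the
persistent homology of every semialgebraic filtration is finitely
encoded if and only if the cone is polyhedral.  In the polyhedral case
the encoding exists already in the homotopy category, needs no
compactness or genericity, is uniform in families, and is computed in
polynomial time when the dimensions are fixed.  Over every other cone
it fails for the sublevel sets of an arc.

The encodings lead to exact algorithms over finite fields.  The
persistent homology of closed filtrations by compact sets can be
decomposed and tested for isomorphism in polynomial time.  The
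interleaving distance between semialgebraic modules is an algebraic
number that can be computed exactly.  Without closedness, isomorphism
is undecidable: over any field, no algorithm compares the zeroth
persistent homology of two finite graphs filtered piecewise linearly
by~$\RR^4$.  Real multiparameter persistence therefore has no complete
invariant that can be both computed and compared.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s:intro}

\noindent
A filtration of a space by $n$ real parameters has a persistent
homology module, with one vector space for each point of~$\RR^n$.  If
$n = 1$ and the data are semialgebraic, then finitely many bars
describe this module exactly.  If $n \geq 2$, then homology classes
are born and die along curves and hypersurfaces, and the module is
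rarely finitely presented.

Miller \cite{Mil17} proposed to store such modules exactly anyway.  A
\emph{finite encoding} expresses a module as the pullback of a module
over a finite poset.  A \emph{fringe presentation} records the same
information as a matrix of scalars whose rows and columns are labeled
by regions of birth and death.  The proposal rests on two
expectations: that the persistent homology of semialgebraic data has
these descriptions, and that one can compute with them.

This paper tests both expectations.  The first holds precisely when
the cone ordering the parameters is polyhedral, and then the data
structures can be built in polynomial time.  The second holds for
closed filtrations by compact sets, but in general it fails as badly
as it could: whether two fringe presentations describe the same module
is undecidable.

\subsection{Existence of finite encodings}

Hardt's triviality theorem \cite{Har80} cuts the parameter space of a
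semialgebraic filtration into finitely many cells over which the
topology is constant.  That is not yet a finite encoding.  The
comparable pairs of parameters from two given cells can form a
disconnected set, and different components can induce different maps
on homology.  Subdividing the cells creates new pairs of cells with
the same problem, and the process need not stop.

\begin{example}\label{e:discs}
Order $\RR^3$ by the round cone, so that parameters $(x,y,r)$ with $r
\geq 0$ correspond to closed discs in the plane, ordered by inclusion.
Filter a semicircle~$A$ by its intersections with these discs.  Each
point $a \in A$ gives a class in~$H_0$ at the parameter~$(a,0)$.  Any
two points of~$A$ lie in a disc that misses the arc between them, and
there their classes are linearly independent.  But two parameters in
one fiber of an encoding have the same image in every degree above
both.  Each point of~$A$ therefore needs a fiber of its own.
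\end{example}

Theorem~\ref{t:encoding} shows that nothing like this happens over
$\RR^n$ with its coordinatewise order, or over any polyhedral cone.
There every semialgebraic filtration is finitely encoded, and not only
its homology is: the filtration itself is, as a diagram in the
homotopy category.  The proof does not try to make the sets of
comparable pairs connected.  It connects the comparable pairs from a
fine partition inside the comparable pairs from a coarse one, and this
weaker goal is reached after a bounded number of subdivisions
(Proposition~\ref{p:key}).  Theorem~\ref{t:polyhedral} is the
converse: the phenomenon in Example~\ref{e:discs} occurs over every
closed semialgebraic cone that is not polyhedral.

The closest earlier result is the main theorem of \cite{Mil23}, which
builds on the sheaf-theoretic framework of Kashiwara and Schapira
\cite{KS18}.  It asserts that compactly supported constructible
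sheaves have finite upset resolutions whenever their microsupport is
constrained by a closed, full, subanalytic cone.
Theorem~\ref{t:polyhedral} shows that this cannot hold in that
generality (Remark~\ref{r:sheaf-no}), so a proof has to use
polyhedrality.  The argument here does use it, and applies to sheaves
as well (Remark~\ref{r:sheaf-yes}).  Budney and Kaczynski \cite{BuK23}
treat generic smooth maps to the plane.  Banerjee and Basu
\cite{BaB24}, extending work of Basu and Karisani \cite{BaK22}, show
that the structure maps of a compact semialgebraic sublevel filtration
are given by a constructible matrix-valued function on pairs of
parameters.  Their condition is weaker than finite encoding: the
module with a line in every degree and zero maps satisfies it.

\subsection{Exact computation}

The proof of Theorem~\ref{t:encoding} is an algorithm.  For fixed
numbers of parameters and ambient variables, it produces a finite
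encoding and a fringe presentation in polynomial time
(Theorem~\ref{t:algorithm}).  This solves, in particular, the first
problem listed in \cite[Section~20.2]{Mil17}, which asks for a fringe
presentation from spline data.  The encoding is also uniform in
families: one scalar matrix serves for an entire semialgebraic family
of filtrations, and only its birth and death regions move
(Corollary~\ref{c:families}).  That answers the question about
continuous variation of scalar entries in \cite[Section~20.1]{Mil17},
and it supplies a form of the generic stability requested in
\cite[Section~20.3.1]{Mil17}.

For closed filtrations by compact sets, homomorphisms between
persistence modules reduce to finite linear algebra.  Over a finite
field, these modules can be decomposed into indecomposables and tested
for isomorphism in polynomial time (Theorem~\ref{t:closed}).  The
interleaving distance does not see the difference between open and
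closed, so it can be computed exactly for all semialgebraic modules.
It is an algebraic number, and comparing it to a threshold is in NP
(Theorem~\ref{t:interleaving}).  Thus the problem is no harder for
curved modules than for finitely presented ones, where it is
NP-complete \cite{BBK20}.

\subsection{Undecidability}

The theory in \cite{Mil17} deliberately allows births and deaths that
are open, closed, or a mixture of the two.  With one parameter this
merely decorates the ends of bars.  With four parameters it is enough
to simulate a universal computer.  Theorem~\ref{t:undecidable} shows
that isomorphism is undecidable for $\RR^4$-modules given by piecewise
linear fringe presentations, and even for the zeroth homology of
filtered finite graphs.  The same holds over $\ZZ^3$ when the birth and
death regions are defined in Presburger arithmetic.

Carlsson and Zomorodian \cite{CZ09} showed that multiparameter
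persistence has no complete discrete invariant.  Their obstruction is
the presence of moduli, and it does not prevent an algorithm from
comparing two finitely presented modules.
Theorem~\ref{t:undecidable} is an obstruction of a different kind.  It
holds over the field with two elements, and it rules out every
computable normal form.  With two real parameters isomorphism remains
decidable (Proposition~\ref{p:plane}).  The case of three real
parameters is not settled here.

\subsection*{Advice for the reader}

Sections~\ref{s:round} and~\ref{s:undecidable} use only the
definitions in Section~\ref{sub:defs}, so the two negative results can
be read on their own.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Encoding semialgebraic filtrations}\label{s:encoding}

\subsection{Filtrations, encodings, and presentations}\label{sub:defs}
\mbox{}

\noindent
Throughout, $\kk$ is a field, homology has coefficients in~$\kk$, and
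a \emph{module} over a poset~$Q$ is a functor from $Q$ to $\kk$-vector
spaces.  The upset and downset generated by a subset $S \subseteq Q$
are written $\up S$ and~$\dn S$.  The spaces $\RR^n$ and $\ZZ^n$ carry
the coordinatewise order unless another is named.

\begin{defn}\label{d:group}
A \emph{semialgebraic group} is a real vector space~$Q$ of finite
dimension, ordered by a closed semialgebraic convex cone~$Q_+$ that
has interior and contains no line.  It is \emph{polyhedral} if $Q_+$
is.  Fix a vector $v$ interior to~$Q_+$.  Two $Q$-modules are
\emph{$\epsilon$-interleaved} if there are natural maps $f_a: M_a \to
N_{a+\epsilon v}$ and $g_a: N_a \to M_{a+\epsilon v}$ whose composites
in both orders are structure maps.  The \emph{interleaving distance}
$d_I(M,N)$ is the infimum of such $\epsilon > 0$; see \cite{Les15}.
\end{defn}

The linear functions defining the facets of a polyhedral cone embed
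$Q$ as a subposet of some~$\RR^N$.  This is the only property of
polyhedral groups used in this section.

\begin{defn}\label{d:encoding}
Let $Q$ be a poset whose underlying set is semialgebraic.
\begin{enumerate}
\item
A \emph{semialgebraic filtration} indexed by~$Q$ is a semialgebraic
set $X \subseteq Q \times \RR^m$ whose fibers satisfy $X_a \subseteq
X_b$ whenever $a \preceq b$.
\item
A functor $M$ from $Q$ to any category is \emph{finitely encoded} if
$M \cong \pi^*H = H \circ \pi$ for a poset morphism $\pi: Q \to P$ to
a finite poset and a functor $H$ on~$P$.  For modules, the vector
spaces~$H_p$ are required to have finite dimension.
\item
The encoding, and the functor, are \emph{semialgebraic} if the fibers
of~$\pi$ are.
\end{enumerate}
\end{defn}

\begin{defn}\label{d:fringe}
A \emph{monomial matrix} is a finite matrix over~$\kk$ with rows
labeled by upsets $U_i \subseteq Q$ and columns labeled by downsets
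$D_j \subseteq Q$.  It defines a homomorphism $\bigoplus_i \kk[U_i] \to
\bigoplus_j \kk[D_j]$ of sums of indicator modules.  In degree~$a$
this homomorphism is the submatrix on the rows with $a \in U_i$ and
the columns with $a \in D_j$.  The matrix is a \emph{fringe
presentation} of the image.
\end{defn}

\begin{conv}\label{c:algorithms}
In statements about algorithms, the polyhedral group~$Q$, the
vector~$v$, and the ambient dimension~$m$ are fixed, and $Q_+$ and~$v$
are rational.  Semialgebraic sets are given by quantifier-free
formulas whose polynomials have integer coefficients and are written
densely.  In a fixed number of variables the following take polynomial
time, since they reduce to cylindrical decomposition
\cite[Chapters~5, 9, 11, and~12]{BPR06}.
\begin{enumerate}
\item
Eliminating quantifiers, and finding formulas for connected
components.
\item
Finding a cylindrical decomposition adapted to a list of sets, with a
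formula and an algebraic sample point for each cell.
\item
Triangulating compatibly with a list of sets, and hence computing
their homology and the maps induced by inclusions among them.
\item
Finding a \emph{Hardt partition} for a set $X \subseteq \RR^k \times
\RR^m$: a finite semialgebraic partition of~$\RR^k$ over each piece of
which the projection of~$X$ is a trivial bundle.  This is
triangulation with the base coordinates carried as parameters.
\end{enumerate}
\end{conv}

\begin{lemma}[{compare \cite[Section~5]{Mil17}}]\label{l:convert}
A finite encoding of a module yields a fringe presentation, and
conversely.  Both conversions preserve semialgebraicity.  Over a fixed
finite field both take polynomial time.
\end{lemma}
\begin{proof}
Given $\pi$ and~$H$, take a row labeled $\pi^{-1}(\up p)$ and a column
labeled $\pi^{-1}(\dn p)$ for each basis vector of each~$H_p$.  In
block $(p,q)$ put the matrix of $H_p \to H_q$ if $p \preceq q$, and put
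zero otherwise.  In a degree with image $r \in P$ this is the composite
of the surjection $\bigoplus_{p \preceq r} H_p \to H_r$ with the
injection $H_r \to \bigoplus_{q \succeq r} H_q$.

Conversely, send $a \in Q$ to the pair $(\{i : a \in U_i\}, \{j : a
\notin D_j\})$.  This is a poset morphism for the inclusion order, and
the module is pulled back from its image.  One cylindrical
decomposition lists the nonempty fibers.
\end{proof}

\subsection{Comparable pairs of cells}\label{sub:pairs}

\begin{defn}\label{d:pairs}
For $C, D \subseteq \RR^N$ and disjoint $I, J \subseteq [N] =
\{1,\dots,N\}$, set
$$
  R_{I,J}(C,D) = \{(x,y) \in C \times D :
  x_i = y_i \text{ for } i \in I \text{ and }
  x_j \leq y_j \text{ for } j \in J\}.
$$
Let $\cS$ and~$\cS'$ be finite semialgebraic partitions of~$\RR^N$,
with $\cS'$ refining~$\cS$.  Call $\cS'$ a \emph{$J$-refinement}
of~$\cS$ if
\begin{center}
$R_{I,J}(C',D')$ lies in a single path component of $R_{I,J}(C,D)$
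\end{center}
for every $I$ disjoint from~$J$ and all pieces $C' \subseteq C$ and
$D' \subseteq D$, where $C', D' \in \cS'$ and $C, D \in \cS$.
\end{defn}

The set of comparable pairs is $R(C,D) = R_{\varnothing,[N]}(C,D)$.
The sets with $I \neq \varnothing$ are included to make the following
induction work.

\begin{prop}\label{p:key}
Every finite semialgebraic partition~$\cS$ of\/~$\RR^N$ has a
$J$-refinement for every $J \subseteq [N]$.  For fixed~$N$, one can be
computed in polynomial time.
\end{prop}
\begin{proof}
First let $J = \varnothing$.  For each $I \subseteq [N]$ choose a
cylindrical decomposition~$\mathcal T_I$ adapted to~$\cS$, with the
coordinates ordered so that those in~$I$ come first.  Let $A$ and~$B$
be cells of~$\mathcal T_I$.  Their projections to~$\RR^I$ are either
disjoint or equal to a single cell~$E$.  In the second case, each of
$A$ and~$B$ is homeomorphic over~$E$ to the product of~$E$ with an
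open cube.  Hence the fiber product $R_{I,\varnothing}(A,B)$ is empty
or path-connected.  The common refinement of all the~$\mathcal T_I$ is
therefore a $\varnothing$-refinement.

Now assume the result for~$J$ and let $j \notin J$.  Take a
$J$-refinement $\cS'$ of~$\cS$ and a $J$-refinement $\cS''$ of~$\cS'$.
The claim is that $\cS''$ is a $(J \cup j)$-refinement of~$\cS$.

Fix $I$ disjoint from $J \cup j$, along with pieces $C'' \subseteq C'
\subseteq C$ and $D'' \subseteq D' \subseteq D$ of the three
partitions.  Any two points of $R_{I,J \cup j}(C'',D'')$ lie in
$R_{I,J}(C'',D'')$, so they are joined by a path $\gamma: [0,1] \to
R_{I,J}(C',D')$.  The function $x_j - y_j$ is nonpositive at both ends
of~$\gamma$.  If it is never positive, then $\gamma$ lies in
$R_{I,J \cup j}(C,D)$, as required.  Otherwise let $t_0$ and~$t_1$ be
the first and last times at which it vanishes.  It is nonpositive on
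$[0,t_0]$ and on~$[t_1,1]$.  The points $\gamma(t_0)$
and~$\gamma(t_1)$ lie in $R_{I \cup j,J}(C',D')$, so they are joined
by a path in
$$
  R_{I \cup j,J}(C,D) \subseteq R_{I,J \cup j}(C,D).
$$
Substituting this path for the part of~$\gamma$ between $t_0$
and~$t_1$ proves the claim.

The construction applies the case $J = \varnothing$ a total of
$2^{|J|}$ times, and each application takes polynomial time.
\end{proof}

\begin{remark}\label{r:monotone}
Basu, Gabrielov, and Vorobjov \cite{BGV13} study \emph{monotone cells},
whose intersections with all coordinate cones are connected.  Passing
from coordinate slices to coordinate half-spaces, as in the proof
above, is an idea from their work.  They construct decompositions into
monotone cells in low dimension \cite{BGV15}.  Allowing two levels of
partition is what permits an induction in all dimensions here.
\end{remark}

\subsection{Construction of the encoding}\label{sub:construct}

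\begin{prop}\label{p:criterion}
Let $Q \subseteq \RR^N$ be a semialgebraic subposet, let $M$ be a
functor from~$Q$ to any category, and let $\cS$ be a finite
semialgebraic partition of~$Q$.  Suppose given an object~$M_C$ for
each $C \in \cS$ and an isomorphism $M_a \cong M_C$ for each $a \in C$.
Assume that for all $C, D \in \cS$ the composite
$$
  \phi_{ab}: M_C \cong M_a \to M_b \cong M_D
$$
is constant as $(a,b)$ moves along any path in~$R(C,D)$.  Then $M$ has
a semialgebraic finite encoding whose values are among the
objects~$M_C$.
\end{prop}
\begin{proof}
Add the complement of~$Q$ to~$\cS$, take an $[N]$-refinement by
Proposition~\ref{p:key}, and let $\cS'$ consist of its pieces inside
of~$Q$.  For $A \in \cS'$ write $M_A = M_C$, where $A \subseteq C \in
\cS$.  If $A, B \in \cS'$ and $R(A,B)$ is nonempty, then $\phi_{ab}$ is
the same morphism $\phi_{AB}: M_A \to M_B$ for all $(a,b) \in R(A,B)$.
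Taking $a = b$ shows that $\phi_{AA}$ is the identity.

Define the \emph{type} of $a \in Q$ to be the pair $t(a) =
\bigl(A(a),\Upsilon(a)\bigr)$, where $A(a) \in \cS'$ is the piece
containing~$a$ and
$$
  \Upsilon(a) = \{A \in \cS' : a \in \up A\}.
$$
There are finitely many types, and each is taken on a semialgebraic
set.  Draw an arrow $t(a) \to t(b)$ whenever $a \preceq b$, and
preorder the types by chains of arrows.  Along an arrow the
set~$\Upsilon$ can only grow.

Consider a chain $t_0 \to \dots \to t_r$ with $t_i = (A_i,\Upsilon_i)$.
Then $A_0 \in \Upsilon_0 \subseteq \Upsilon_r$, so $R(A_0,A_r)$ is
nonempty.  Moreover,
\begin{equation}\label{eq:chain}
  \phi_{A_{r-1}A_r} \circ \dots \circ \phi_{A_0A_1} = \phi_{A_0A_r}.
\end{equation}
To prove this by induction on~$r$, choose $b \preceq c$ of types
$t_{r-1}$ and~$t_r$.  Since $A_0 \in \Upsilon(b)$, some $a \in A_0$
precedes~$b$.  The equation $\phi_{bc} \circ \phi_{ab} = \phi_{ac}$
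then reads $\phi_{A_{r-1}A_r} \circ \phi_{A_0A_{r-1}} = \phi_{A_0A_r}$,
which is the inductive step.

By \eqref{eq:chain}, the objects $M_A$ and morphisms $\phi_{AB}$ form
a functor on the preordered set of types.  Its pullback along~$t$ is
isomorphic to~$M$.  Finally, a finite preordered set is equivalent as
a category to its quotient poset.
\end{proof}

\begin{remark}
In the language of \cite{Mil25}, the first paragraph of the proof
produces a constant subdivision.  The rest adapts Miller's
construction of uptight posets.
\end{remark}

\begin{thm}\label{t:encoding}
Let $Q$ be a real polyhedral group, or any semialgebraic subposet
of\/~$\RR^N$.  Every semialgebraic filtration~$X$ indexed by~$Q$ has a
semialgebraic finite encoding as a functor to the homotopy category of
spaces.  In particular, a single semialgebraic poset morphism finitely
encodes the persistent homology of~$X$ in all degrees and with all
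coefficients.
\end{thm}
\begin{proof}
Refine a Hardt partition for~$X$ to a partition~$\cS$ of~$Q$ into
cells.  For $C \in \cS$ put $X_C = X \cap (C \times \RR^m)$.  Choose a
trivialization
$$
  C \times F_C \to X_C, \qquad (a,z) \mapsto \bigl(a,h_a(z)\bigr),
$$
and let $p_C: X_C \to F_C$ be the resulting projection.  Since $C$ is
contractible, the inclusion of $X_a = \{a\} \times X_a$ into~$X_C$ is a
homotopy equivalence, with homotopy inverse $h_a \circ p_C$.  Use these
equivalences in Proposition~\ref{p:criterion}, with $M_C = X_C$.  The
class $\phi_{ab}$ is represented by the map
$$
  X_C \to X_D, \qquad \xi \mapsto \bigl(b,\,h_a(p_C(\xi))\bigr).
$$
This expression is jointly continuous in $(a,b) \in R(C,D)$ and~$\xi$.
A path in $R(C,D)$ therefore gives a homotopy, so the proposition
applies.  The homology of each~$X_C$ has finite dimension because
$X_C$ is semialgebraic.
\end{proof}

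\begin{remark}\label{r:sheaf-yes}
The proof uses only cell decomposition and Hardt triviality, so it
holds in every o-minimal expansion of the real field
\cite[Chapters~3 and~9]{vdD98}.  It also applies to a compactly
supported, subanalytically constructible sheaf on a polyhedral group
with the topology whose open sets are the open upsets.  Take $M_a$ to
be the stalk at~$a$, and take cells on which the sheaf is constant.  A
germ at~$a$ comes from a section over an open upset, and that upset is
a neighborhood of both $a$ and any $b \succeq a$.  Hence $\phi_{ab}$
is locally constant on~$R(C,D)$, and the stalks form a finitely
encoded module.
\end{remark}

\begin{cor}\label{c:families}
Let $Q$ be a real polyhedral group, let $W \subseteq \RR^k$ be
semialgebraic, and let $X \subseteq W \times Q \times \RR^m$ be a
semialgebraic set whose fiber $X(w)$ is a filtration for each $w \in W$.
For each~$i$ there are semialgebraic families of upsets and downsets
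in~$Q$, indexed by~$W$, and one scalar matrix, independent of~$w$, that
together give a fringe presentation of $H_i X(w)$ for every $w \in W$.
\end{cor}
\begin{proof}
Order $W \times Q$ by declaring $(w,a) \preceq (w',a')$ if $w = w'$ and
$a \preceq a'$.  If $\ell$ embeds $Q$ in~$\RR^N$, then $(w,a) \mapsto
(w,-w,\ell(a))$ embeds this poset in~$\RR^{2k+N}$.  Apply
Theorem~\ref{t:encoding} and Lemma~\ref{l:convert}, and restrict to
each slice $\{w\} \times Q$.
\end{proof}

By Hardt triviality, $W$ has a finite semialgebraic partition such
that, along any path in one piece, all of these upsets and downsets
are carried by a common isotopy of~$Q$.

\begin{thm}\label{t:algorithm}
Fix a finite field~$\kk$ and adopt Convention~\ref{c:algorithms}.  A
semialgebraic finite encoding and a fringe presentation of the
persistent homology of a semialgebraic filtration can be computed in
polynomial time.
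\end{thm}
\begin{proof}
The partition~$\cS$ in the proof of Theorem~\ref{t:encoding} is
computed by Convention~\ref{c:algorithms}, and its refinement~$\cS'$ by
Proposition~\ref{p:key}.  Quantifier elimination describes the sets
$\up A$ for $A \in \cS'$.  One more cylindrical decomposition lists the
types, so there are polynomially many of them.  For each pair of
types, decide whether an arrow joins them, and if so find a pair $a
\preceq b$ of algebraic points witnessing it.

It remains to compute the corresponding maps on homology.  Let $a \in
C$ and $b \in D$, and let $L$ be the line segment from $a$ to~$b$.
Then $\phi_{ab}$ is read off from the inclusions
$$
  X_C \supseteq \{a\} \times X_a \subseteq L \times X_a
  \supseteq \{b\} \times X_a \subseteq X_D,
$$
the first three of which are homotopy equivalences.  Over all arrows
there are polynomially many of these sets, each defined by a formula
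of polynomial size in $Q \times \RR^m$.  One triangulation compatible
with all of them gives all of the matrices.  The trivializations
themselves are never needed.  Conclude by Lemma~\ref{l:convert}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cones that are not polyhedral}\label{s:round}

\begin{lemma}\label{l:arc}
If a semialgebraic group~$Q$ is not polyhedral, then it contains an
antichain~$A$ that is a compact semialgebraic arc with the following
property.  For any distinct $a, b \in A$ there is $q \in Q$ such that
$a$ and~$b$ are interior to~$\dn q$ but lie in different components of
$A \cap \dn q$.
\end{lemma}
\begin{proof}
Let $B$ be a compact base of the cone~$-Q_+$, cut out by an affine
hyperplane.  A dense subset of the relative boundary of~$B$ is a
finite union of connected $C^2$ hypersurfaces.  If all of them were
flat, then finitely many supporting hyperplanes would cover the
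boundary, and $B$ would be a polytope.  So at some point the boundary
has nonzero normal curvature in some direction.

Let $\Pi$ be the plane through that point spanned by that direction
and the inward normal.  In suitable coordinates $(x,y)$ on~$\Pi$, the
set $K = B \cap \Pi$ is given near the origin by $y \geq g(x)$, where
$g(0) = g'(0) = 0$ and $g''(0) = \kappa > 0$.  For small $\eta > 0$ put
$$
  A = \{(x,\kappa x^2) : |x| \leq \eta\} \subset \Pi.
$$
This is an antichain because no nonzero vector parallel to~$\Pi$ lies
in~$Q_+$.  Take $\eta$ so small that $\kappa/2 < g'' < 2\kappa$ on
$[-6\eta,6\eta]$.

Let $a$ and~$b$ have $x$-coordinates $\alpha < \beta$.  The slope
$$
  \frac{g(\beta - u) - g(\alpha - u)}{\beta - \alpha}
$$
is at most $-2\kappa\eta$ when $u = 5\eta$ and at least $2\kappa\eta$
when $u = -5\eta$.  Hence it equals $\kappa(\alpha + \beta)$ for some
$u$ in between.  For this~$u$ and a suitable $w = O(\eta^2)$, the
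function
$$
  \psi(x) = \kappa x^2 - w - g(x - u)
$$
vanishes at both $\alpha$ and~$\beta$.  It is strictly convex on
$[-\eta,\eta]$, so it is negative between them.

Let $q_0 \in Q$ be the vector parallel to~$\Pi$ with
components~$(u,w)$.  Then $\Pi \cap \dn q_0 = K + q_0$.  If $\eta$ is
small enough, then $(x,\kappa x^2) \in K + q_0$ exactly when $\psi(x)
\geq 0$.  So $\dn q_0$ contains $a$ and~$b$ but misses a point of~$A$
between them.  As $Q_+$ is closed, $q = q_0 + \delta v$ works for small
$\delta > 0$.
\end{proof}

\begin{thm}\label{t:polyhedral}
For a semialgebraic group~$Q$ and any field, the following are
equivalent.
\begin{enumerate}
\item
$Q$ is polyhedral.
\item
The persistent homology of every semialgebraic filtration indexed
by~$Q$ is finitely encoded.
\item
For every compact semialgebraic arc $A \subset Q$, the module $M_q =
H_0(A \cap \dn q)$ is at interleaving distance~$0$ from a finitely
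encoded module.
\end{enumerate}
The encodings in (2) and~(3) are not required to be semialgebraic.
\end{thm}
\begin{proof}
Theorem~\ref{t:encoding} gives (1)~$\Rightarrow$~(2), and
(2)~$\Rightarrow$~(3) is immediate.  Suppose that $Q$ is not
polyhedral.  Take $A$ from Lemma~\ref{l:arc}, and suppose that
$d_I(M,N) = 0$ for a module $N = \pi^*H$ encoded by a finite poset~$P$.

Choose $|P| + 1$ points of~$A$.  For each ordered pair $a \neq b$ of
them choose $q = q_{ab}$ by Lemma~\ref{l:arc}.  Take $\epsilon > 0$ so
small that, for each such pair,
\begin{itemize}
\item
$a + 2\epsilon v$ and $b + 2\epsilon v$ both precede~$q$, and
\item
$A \cap \dn(b + 2\epsilon v)$ lies in the component of~$b$ in $A \cap
\dn q$.
\end{itemize}
The second condition can be met because these compact sets decrease to
$A \cap \dn b = \{b\}$, while the component is a neighborhood of~$b$
in~$A$.  Fix an $\epsilon$-interleaving $f,g$.

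Two of the chosen points satisfy $\pi(a + \epsilon v) = \pi(b +
\epsilon v)$.  Therefore $N_{a+\epsilon v}$ and $N_{b+\epsilon v}$ have
the same image in~$N_{q-\epsilon v}$.  Applying $g$ shows that they
have the same image in~$M_q$.  The first image contains the class
of~$a$, which is the image of~$f_a[a]$.  The second image factors
through $M_{b+2\epsilon v}$, so it is contained in the span of the
class of~$b$.  This is a contradiction, because $a$ and~$b$ lie in
different components of $A \cap \dn q$.
\end{proof}

\begin{remark}\label{r:sheaf-no}
The proof involves only a bounded set of degrees.  It is unaffected if
$M$ is replaced by zero above a sufficiently high hyperplane parallel
to a base of the cone, which makes the support bounded.  The sheaf
associated with the truncated module, in the topology of
Remark~\ref{r:sheaf-yes}, is constructible and has compact support.
Its stalks $\varinjlim_{\delta > 0} M_{q-\delta v}$ form a module at
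interleaving distance~$0$ from the truncation.  A finite upset
resolution of the sheaf would make this module finitely encoded, so no
such resolution exists.  The main theorem of \cite{Mil23} thus needs a
polyhedral hypothesis.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Isomorphism, decomposition, and interleaving}\label{s:exact}

In this section $Q$ is a real polyhedral group, and
Convention~\ref{c:algorithms} is in force.  Input modules are given by
semialgebraic encodings.  By Lemma~\ref{l:convert} and
Theorem~\ref{t:algorithm}, over a finite field they could equally be
given by fringe presentations or by filtrations.  Two encodings can be
replaced by their product, so two modules may be assumed to share an
encoding morphism.

One external algorithm is used.  Over a fixed finite field,
finite-dimensional representations of a quiver can be tested for
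isomorphism, and decomposed into indecomposables, in polynomial time
\cite{CIK97}.

\subsection{Right-continuous modules}

\begin{defn}
A module~$M$ is \emph{right-continuous} if, for each $a \in Q$, the map
$M_a \to M_{a+\delta v}$ is an isomorphism for all small $\delta > 0$.
\end{defn}

\begin{example}\label{e:closed}
Suppose that a semialgebraic filtration $X \subseteq Q \times \RR^m$ is
closed and has compact fibers, so that $X_a = \bigcap_{\delta > 0}
X_{a+\delta v}$.  By Theorem~\ref{t:encoding}, the inclusions among the
sets $X_{a+\delta v}$ induce isomorphisms on homology for small $\delta
> 0$.  Continuity of \v Cech cohomology then shows that the persistent
homology of~$X$ is right-continuous.  This covers sublevel filtrations
of continuous semialgebraic maps on compact sets, as well as the fly
wing filtrations in \cite{Mil17}.
\end{example}

\begin{defn}\label{d:plus}
Let $\pi: Q \to P$ be a semialgebraic morphism to a finite poset.  Let
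$\pi^+(a)$ be the value of $\pi(a + \delta v)$ for all small $\delta >
0$.  Let $\Omega$ be the open set of points near which $\pi$ is
constant.  Let $\rho(a)$ be the connected component of~$\Omega$ that
contains $a + \delta v$ for all small $\delta > 0$.
\end{defn}

To see that $\rho(a)$ exists, observe that $\pi$ is constant on the
order interval from $a + \frac12\delta v$ to $a + 2\delta v$ when
$\delta$ is small, and this interval is a neighborhood of $a + \delta
v$.  For $M = \pi^*H$ write $M^+ = (\pi^+)^*H$.  The natural maps $M_a
\to M^+_a \to M_{a+\epsilon v}$ show that $d_I(M,M^+) = 0$.  If $M$ is
right-continuous, then $M \cong M^+$.

The next lemma is close to results of Waas \cite{Waa24}, who showed the
importance of encodings whose fibers are connected as posets.

\begin{lemma}\label{l:hom}
For $P$-modules $H$ and~$H'$, a homomorphism $(\pi^+)^*H \to
(\pi^+)^*H'$ is the same as a family of linear maps
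$$
  f_O: H_{\pi(O)} \to H'_{\pi(O)},
$$
indexed by the finitely many components $O$ of\/~$\Omega$, such that
$f_{\rho(a)}$ and $f_{\rho(b)}$ commute with the structure maps
whenever $a \preceq b$.
\end{lemma}
\begin{proof}
Such a family defines a homomorphism by $f_a = f_{\rho(a)}$.
Conversely, any homomorphism has $f_a = f_b$ whenever $a \preceq b$ and
$\pi^+(a) = \pi^+(b)$.  In particular $f_a = f_{a+\delta v}$ for
small~$\delta$.  If $a \in \Omega$, then all points near~$a$ precede a
single point $a + \delta v$ with the same value of~$\pi^+$.  Hence $f$
is locally constant on~$\Omega$.  Together these facts show that $f_a$
depends only on~$\rho(a)$.
\end{proof}

\begin{thm}\label{t:closed}
A right-continuous semialgebraic module is a finite direct sum of
indecomposable semialgebraic modules.  Over a fixed finite field, this
decomposition can be computed in polynomial time, and isomorphism of
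two such modules can be decided in polynomial time.
\end{thm}
\begin{proof}
Form the quiver whose vertices are the components of~$\Omega$, with an
arrow $\rho(a) \to \rho(b)$ whenever $a \preceq b$.  This quiver and
the fibers of~$\rho$ are computed in polynomial time.  Each $P$-module
gives a representation of the quiver.  By Lemma~\ref{l:hom},
homomorphisms between the $Q$-modules are the same as homomorphisms
between these representations, compatibly with composition.  So
isomorphisms correspond, and so do idempotent endomorphisms.  The
image of an idempotent is pulled back along~$\rho$ from the preorder
generated by the arrows, so it is semialgebraic.  Now apply
\cite{CIK97}.
\end{proof}

\subsection{The interleaving distance}

\begin{thm}\label{t:interleaving}
Over any field, the interleaving distance between two semialgebraic
modules whose encodings are defined by integer polynomials is infinite
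or a real algebraic number.  Over a fixed finite field it can be
computed exactly, and deciding whether it is at most a given rational
number is in~NP.
\end{thm}
\begin{proof}
Replacing the modules by $M^+ = (\pi^+)^*H$ and $N^+ = (\pi^+)^*H'$
does not change the distance.  For $\epsilon > 0$ set
$$
  \pi_\epsilon(a) = \bigl(\pi(a),\pi(a + \epsilon v)\bigr) \in P \times P.
$$
Let $\Omega_\epsilon = \Omega \cap (\Omega - \epsilon v)$ and
$\rho_\epsilon$ be the data attached to~$\pi_\epsilon$ by
Definition~\ref{d:plus}.  Both modules, and their shifts by~$\epsilon
v$, are pulled back along~$\pi_\epsilon^+$.  By Lemma~\ref{l:hom}, an
$\epsilon$-interleaving consists of linear maps
$$
  f_O: H_p \to H'_q \qquad\text{and}\qquad g_O: H'_p \to H_q
$$
for each component $O$ of~$\Omega_\epsilon$, where $\pi_\epsilon(O) =
(p,q)$.  They are subject to
\begin{itemize}
\item
linear equations for each pair
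$\bigl(\rho_\epsilon(a),\rho_\epsilon(b)\bigr)$ with $a \preceq b$,
expressing naturality, and
\item
quadratic equations for each pair
$\bigl(\rho_\epsilon(a),\rho_\epsilon(a + \epsilon v)\bigr)$,
expressing that the two composites are structure maps.
\end{itemize}
This finite system depends only on the set of components, their labels
in $P \times P$, and the two sets of pairs.

Take a Hardt partition of $(0,\infty)$ into points and intervals for
the set $Z = \{(\epsilon,a) : a \in \Omega_\epsilon\}$.  Over one piece,
each component of~$Z$ meets each fiber in exactly one component, and
its label is constant.  Whether a given pair of components occurs in
one of the two sets of pairs is then a first-order condition
on~$\epsilon$.  Quantifier elimination therefore computes, in
polynomial time, algebraic numbers $0 = \epsilon_0 < \epsilon_1 < \dots
< \epsilon_r$ such that the system is the same for all $\epsilon$ in
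each of the open intervals that they cut out.  It also computes these
systems.

If an $\epsilon$-interleaving exists, then one exists for every
larger~$\epsilon$.  Hence the distance is the left endpoint of the
first interval whose system is solvable, and it is infinite if there
is none.  Over a finite field, solvability is decided by search.  The
distance is at most $c \geq 0$ exactly when the system for the interval
immediately to the right of~$c$ is solvable, and a solution is a
certificate of polynomial size.
\end{proof}

\subsection{Two parameters}

\begin{prop}\label{p:plane}
Over a fixed finite field, isomorphism of arbitrary semialgebraic
$\RR^2$-modules can be decided in polynomial time.
\end{prop}
\begin{proof}
Let the modules be $\pi^*H$ and~$\pi^*H'$.  Decompose $\RR^2$ into
points, arcs, and connected open sets on which $\pi$ is constant.
Arrange that every arc is horizontal, vertical, or \emph{oblique}, the
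last meaning that it meets each horizontal and each vertical line at
most once.  For small $\delta > 0$ the points $a \pm \delta e_1$ and $a
\pm \delta e_2$ lie in four cells independent of~$\delta$, none of
which is an oblique arc.  Cut the oblique arcs at finitely many points
so that these four cells are constant along each of them.  All of this
takes polynomial time.

Let $f$ be an isomorphism.  Every cell other than an oblique arc is
connected as a poset, so $f$ is constant on it.  On each oblique arc,
replace $f$ by its value at one chosen point.  The new family is still
natural.  Indeed, it suffices to check naturality along horizontal and
vertical segments.  By compactness it then suffices to compare each
point~$a$ with $a \pm \delta e_i$ for small~$\delta$.  If $a$ is not on
an oblique arc, then nothing has changed.  If it is, then the
conditions at~$a$ are those at the chosen point of its arc.

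Thus the modules are isomorphic exactly when there is an isomorphism
that is constant on cells.  That is an isomorphism between
representations of the quiver with a vertex for each cell and an arrow
$C \to D$ whenever $R(C,D)$ is nonempty.  Apply \cite{CIK97}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Undecidability of isomorphism}\label{s:undecidable}

The main result of this section is Theorem~\ref{t:undecidable}.  Its
proof builds a finite monomial matrix whose image has one direct
summand for each orbit of a counter machine.  The summands are
analogues of string modules \cite{BR87}.  Simulating machines by
piecewise affine maps of the plane is an idea of Moore \cite{Moo90};
see also \cite{KCG94}.

\subsection{Track systems}

\begin{defn}\label{d:track}
Let $Q$ be $\RR^n$ or~$\ZZ^n$.  A \emph{track system} consists of
\begin{itemize}
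\item
a finite list of subsets of~$Q$, called \emph{sheets}, each designated
as a \emph{source} or a \emph{sink}, and
\item
a set of pairs $(\sigma,\tau)$ of a source and a sink, called
\emph{links}, each with a \emph{direction} $i \in [n]$.
\end{itemize}
Its \emph{graph}~$\Gamma$ has for vertices the disjoint union of the
sheets, which are allowed to overlap in~$Q$.  An edge joins $x \in
\sigma$ to $y \in \tau$ whenever $(\sigma,\tau)$ is a link and $x
\preceq y$.  Two axioms are imposed.
\begin{enumerate}
\item[(T1)]
For each edge, $y - x$ is a positive multiple of~$e_i$, where $i$ is
the direction of the link.  The order interval $[x,y]$ is the
\emph{segment} of the edge.
\item[(T2)]
Suppose that two distinct edges each have an endpoint on the same
sheet, and that their segments meet.  Then these two endpoints
coincide, and the edges have different directions.
\end{enumerate}
The \emph{track module} $M(\Gamma)$ is presented by the monomial matrix
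with rows $\up\sigma$ for the sources and columns $\dn\tau$ for the
sinks, whose entry is $1$ for each link and $0$ otherwise.
\end{defn}

A \emph{site} over $a \in Q$ is either a non-isolated vertex located
at~$a$, or an edge whose segment contains $a$ but not as an endpoint.
An edge whose segment contains~$a$ passes through exactly one site
over~$a$.

\begin{lemma}\label{l:sites}
The vector space $M(\Gamma)_a$ has a basis of vectors $m_p$ indexed by
the sites $p$ over~$a$.  For $a \prec b$, the structure map sends $m_p$
to~$m_{p'}$ if some edge passes through $p$ and a site $p'$ over~$b$.
It sends $m_p$ to zero if there is no such edge.
\end{lemma}
\begin{proof}
For a link $(\sigma,\tau)$, the set $\up\sigma \cap \dn\tau$ is the
union of the segments of its edges, and these segments are disjoint
by~(T2).  So the nonzero entries of the matrix in degree~$a$ correspond
to the edges whose segments contain~$a$.  By~(T2), two of these entries
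share a row or column only if the two edges end at a common vertex
located at~$a$.  Apart from zero rows and columns, the matrix in
degree~$a$ is therefore block diagonal with one block for each site.
The block is a single row of ones for a source vertex, a single column
of ones for a sink vertex, and a single one otherwise.  Let $m_p$ be
the image of any row~$\sigma$ in the block of~$p$.  These vectors form
a basis.

The image of $m_p$ in degree~$b$ is the row~$\sigma$ of the matrix in
that degree.  It has a nonzero entry in column~$\tau$ exactly when
$(\sigma,\tau)$ is a link and $b \preceq y$ for some $y \in \tau$.  In
that case choose $x \in \sigma$ with $x \preceq a$.  Then $(x,y)$ is an
edge whose segment contains both $a$ and~$b$.  It passes through~$p$,
and the row~$\sigma$ in degree~$b$ is~$m_{p'}$ for its site $p'$
over~$b$.  Conversely, suppose an edge through~$p$ reaches~$b$.  Then
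$p$ is not a sink vertex, so its block has just one row, and that row
is the source sheet of the edge.  Hence the row~$\sigma$ is nonzero in
degree~$b$.
\end{proof}

\begin{cor}\label{c:tracks}
Fix a track system with graph~$\Gamma$.
\begin{enumerate}
\item\label{i:sum}
$M(\Gamma)$ is a direct sum over the connected components of\/~$\Gamma$,
and each summand depends only on its component and the locations of
the vertices of that component in~$Q$.
\item\label{i:path}
Suppose a path in~$\Gamma$ has vertices located at $a_0,\dots,a_L$,
with $L \geq 1$.  Then the zigzag of vector spaces
$M(\Gamma)_{a_0},\dots,M(\Gamma)_{a_L}$ has the constant zigzag $\kk =
\dots = \kk$ as a direct summand.
\item\label{i:graph}
$M(\Gamma) \cong H_0(G,*)$ for a filtered finite graph~$G$ with a base
vertex~$*$.  The birth upsets of~$G$ are Boolean combinations of the
sets $\up\sigma$ and~$\dn\tau$.
\end{enumerate}
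\end{cor}
\begin{proof}
The first claim is immediate from Lemma~\ref{l:sites}.

For the second, the basis vectors of the vertices of the path span a
constant zigzag.  The other basis vectors span a complement.  Indeed,
by~(T2) only one edge enters a given sink vertex in a given direction,
so no other basis vector maps to a basis vector on the path.

For the third, let $G$ have a vertex~$*$ present in all degrees, and a
vertex for each source~$\sigma$, present on~$\up\sigma$.  Join $\sigma$
to~$*$ by an edge that is present on
$$
  \up\sigma \smallsetminus \textstyle\bigcup
  \{\dn\tau : \tau \text{ is linked to } \sigma\}.
$$
For each sink~$\tau$ and distinct sources $\sigma,\sigma'$ linked to it,
join $\sigma$ to~$\sigma'$ by an edge that is present on
$$
  (\up\sigma \cap \up\sigma') \smallsetminus \textstyle\bigcup
  \{\dn\tau' : \tau' \neq \tau \text{ is linked to } \sigma
  \text{ or } \sigma'\}.
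$$
These sets are upsets.  In degree~$a$, an edge of the first kind
records a zero row, and an edge of the second kind records two equal
rows.  By the block form in the proof of Lemma~\ref{l:sites}, these
relations span the kernel of the matrix.
\end{proof}

\subsection{Reversible counter machines}

\begin{defn}\label{d:machine}
A \emph{two-counter machine} has a finite set of states and finitely
many instructions.  A \emph{configuration} is a pair $(s,u)$ with $s$ a
state and $u \in \NN^2$.  An instruction applies to the configurations
with a given state~$s$ and a given pattern of zero and nonzero
coordinates.  It sends $(s,u)$ to $(t,u+d)$ for a fixed state~$t$ and a
fixed $d \in \{-1,0,1\}^2$, where a zero counter is never decreased.
The machine is \emph{reversible} if each configuration lies in the
domain of at most one instruction and in the image of at most one
instruction.
\end{defn}

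Morita \cite{Mor96} proved that reversible two-counter machines can
simulate arbitrary Turing machines.  The consequence needed here is
the following.

\begin{thm}[Morita]\label{t:morita}
Given a reversible two-counter machine, an initial configuration with
no predecessor, and a final state to which no instruction applies, it
is undecidable whether the machine reaches the final state.
\end{thm}

\subsection{The undecidability theorem}\mbox{}

\noindent
A subset of $\RR^n$ is \emph{piecewise linear} if it is a finite
Boolean combination of rational half-spaces.  A subset of $\ZZ^n$ is
\emph{Presburger} if it is definable from addition and order.  Each
class is effectively closed under Boolean operations and under $S
\mapsto \up S$ and $S \mapsto \dn S$.

\begin{thm}\label{t:undecidable}
Fix any field~$\kk$.  In each of the following settings, no algorithm
decides whether two given modules are isomorphic.
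\begin{enumerate}
\item
$\RR^4$-modules with bounded support, given by monomial matrices with
entries $0$ and~$1$ and piecewise linear labels.
\item
The zeroth persistent homology of finite graphs, filtered by\/~$\RR^4$
with piecewise linear birth upsets.
\item
$\ZZ^3$-modules given by monomial matrices with entries $0$ and~$1$ and
Presburger labels.
\end{enumerate}
\end{thm}
\begin{proof}
Fix a machine, an initial configuration, and a final state as in
Theorem~\ref{t:morita}.

\smallskip\noindent
\emph{Step 1: the machine as a piecewise linear map.}
Let $\Delta = (0,1]^2$, and let $(x,y) \in \Delta$ represent the
counters $\bigl(\lfloor -\log_2 x \rfloor, \lfloor -\log_2 y
\rfloor\bigr)$.  An instruction~$\iota$ then acts on a rectangle
$R_\iota \subseteq \Delta$ by
$$
  (x,y) \mapsto (x',y') = (2^{-d_1}x,\,2^{-d_2}y) \in \Delta.
$$
The resulting system is conjugate to the product of the machine with
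the identity on $(\frac12,1]^2$, so it is still reversible.  Choose a
rational point $u_0 \in \Delta$ representing the initial counters.

\smallskip\noindent
\emph{Step 2: the track system in $\RR^4$.}
Put $w = -x-y$ and $w' = -x'-y'$.  For each instruction, define affine
maps $\alpha_0,\dots,\alpha_{12}: \RR^2 \to \RR^4$ by the rows of this
table.
$$
\begin{array}{c|cccc|c}
j & \multicolumn{4}{c|}{\alpha_j(x,y)}
  & \text{change from } \alpha_{j-1} \text{ to } \alpha_j\\ \hline
0  & x   & y   & w   & w   & \\
1  & x   & y   & w   & x+5 & \text{coordinate 4 rises}\\
2  & y-5 & y   & w   & x+5 & \text{coordinate 1 falls}\\
3  & y-5 & x+5 & w   & x+5 & \text{coordinate 2 rises}\\
4  & y-5 & x+5 & w   & y   & \text{coordinate 4 falls}\\
5  & x   & x+5 & w   & y   & \text{coordinate 1 rises}\\
6  & x   & y'  & w   & y   & \text{coordinate 2 falls}\\
7  & x   & y'  & w   & x+5 & \text{coordinate 4 rises}\\
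8  & w-5 & y'  & w   & x+5 & \text{coordinate 1 falls}\\
9  & w-5 & y'  & x+5 & x+5 & \text{coordinate 3 rises}\\
10 & w-5 & y'  & x+5 & w'  & \text{coordinate 4 falls}\\
11 & x'  & y'  & x+5 & w'  & \text{coordinate 1 rises}\\
12 & x'  & y'  & w'  & w'  & \text{coordinate 3 falls}
\end{array}
$$
The last column holds on~$R_\iota$, where all six linear forms have
absolute value at most~$2$.  Note that $\alpha_{12}(x,y) =
\alpha_0(x',y')$.

For each state take a source sheet~$\alpha_0(\Delta)$.  For each
instruction~$\iota$, from state~$s$ to state~$t$, take sheets
$\alpha_j(R_\iota)$ for $1 \leq j \leq 11$.  They are sinks for odd~$j$
and sources for even~$j$.  Link consecutive sheets in the sequence
$$
  (\text{sheet of } s),\ \alpha_1(R_\iota),\ \dots,\
  \alpha_{11}(R_\iota),\ (\text{sheet of } t),
$$
with the directions shown in the table.

In each of the twelve steps, the three unchanged coordinates are, up
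to additive constants, one of $x,x'$, one of $y,y'$, and one of $w,w'$.
Any two forms in such a triple are linearly independent, and the three
satisfy a linear relation with positive coefficients.  So if all three
weakly increase from $u$ to~$\tilde u$, then $u = \tilde u$.  Hence the
edges of the $j$th link join $\alpha_{j-1}(u)$ to $\alpha_j(u)$ for $u
\in R_\iota$, and there are no others.  This proves~(T1).

For~(T2), suppose that two edges have endpoints on the same sheet and
that their segments meet.  At least two coordinates are constant along
both segments, and they belong to one of the triples.  So the
endpoints coincide.  At a vertex of an intermediate sheet the two
edges have different directions, by the table.  At a vertex of a state
sheet, an edge in direction~$4$ corresponds to an instruction that
applies there, and an edge in direction~$3$ corresponds to an
instruction that arrives there.  By reversibility there is at most one
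of each.

Call the resulting graph~$\Gamma^{00}$.  It is the transition graph of
the system in Step~1, with each transition subdivided into twelve
edges.  All of its segments lie in~$[-7,7]^4$.

\smallskip\noindent
\emph{Step 3: markers.}
The \emph{start marker} is the one-point sink $\{\alpha_0(u_0) +
100e_3\}$, linked in direction~$3$ to the sheet of the initial state.
The \emph{halt marker} is the sink $\alpha_0(\Delta) + 100e_4$, linked
in direction~$4$ to the sheet of the final state.  The arguments in
Step~2 show that the axioms still hold when these are added, because
the initial configuration has no predecessor and no instruction
applies to the final state.  Write $\Gamma^{10}$, $\Gamma^{01}$, and
$\Gamma^{11}$ for the graphs with the start marker, the halt marker,
and both.  Set
$$
  M = M(\Gamma^{11}) \oplus M(\Gamma^{00})
  \qquad\text{and}\qquad
  N = M(\Gamma^{10}) \oplus M(\Gamma^{01}).
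$$
Block diagonal monomial matrices for these modules can be computed
from the machine.

\smallskip\noindent
\emph{Step 4: $M \cong N$ if and only if the machine never halts.}
By reversibility, the component of the initial vertex in~$\Gamma^{00}$
is its forward orbit.  Suppose that the machine never reaches the
final state.  Then no component of~$\Gamma^{00}$ receives edges from
both markers.  Each component therefore contributes the same two
summands to $M$ as it does to~$N$, by
Corollary~\ref{c:tracks}.\ref{i:sum}.  Hence $M \cong N$.

Suppose instead that the machine halts.  Then $\Gamma^{11}$ contains a
path from the start marker to a point of the halt marker.  Let its
vertices be located at $a_0,\dots,a_L$.  By
Corollary~\ref{c:tracks}.\ref{i:path}, the restriction of~$M$ to this
zigzag has a constant summand.  But $M(\Gamma^{01})$ vanishes at~$a_0$
and $M(\Gamma^{10})$ vanishes at~$a_L$, since no segment of the
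respective graph reaches that point.  By the Krull--Schmidt theorem
for zigzags, the restriction of~$N$ has no constant summand.  Hence $M
\not\cong N$.  This proves~(1).

\smallskip\noindent
\emph{Step 5: graphs.}
Apply Corollary~\ref{c:tracks}.\ref{i:graph} to all four track systems,
and glue the resulting graphs in pairs at their base vertices.  The
two filtered graphs have zeroth homology $M \oplus \kk[\RR^4]$ and $N
\oplus \kk[\RR^4]$.  These modules are isomorphic if the machine never
halts.  If it halts, then their restrictions to the zigzag have
different numbers of constant summands.  This proves~(2).

\smallskip\noindent
\emph{Step 6: the lattice $\ZZ^3$.}
Now use the counters directly.  Put
$$
  \alpha_0(u) = 3(u_1,u_2,-u_1-u_2) \qquad\text{for } u \in \NN^2,
$$
and give each state the source sheet~$\alpha_0(\NN^2)$.  Write $\pm i$
for the step~$\pm e_i$.  The three walks
\begin{gather*}
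  (+1,-3), \qquad (+1,-2,+3,-2,+3,-1,+2,-3),\\
  (+1,-2,+3,-1,+2,-1,+2,-3)
\end{gather*}
have displacements $e_1 - e_3$, $e_3 - e_2$, and $e_2 - e_1$.  These
three vectors generate, as a semigroup, the lattice of integer vectors
with coordinate sum zero.  So for each instruction, some nonempty
concatenation of these walks has displacement~$\alpha_0(d)$.  Its
steps alternate up and down, consecutive steps have different
directions, the first step is~$+1$, and the last is~$-3$.

Translate the image under~$\alpha_0$ of the domain of the instruction
along this walk to get the intermediate sheets, and link them as
before.  Let the start marker be $\{\alpha_0(u_0) + 2e_3\}$, where
$u_0$ now denotes the initial counters, and let the halt marker be
$\alpha_0(\NN^2) + 2e_1$.  All edges have length at most~$2$.  A nonzero
vector in $\alpha_0(\ZZ^2)$ has a coordinate at most~$-3$.  This
gives~(T1), and it shows that edges from distinct points of one sheet
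have disjoint segments.  The rest of~(T2) follows from reversibility,
as in Step~2.

The points of the two markers have coordinate sum~$2$ and differ
modulo~$3$.  Every other point of every segment has coordinate sum $0$
or~$1$.  Step~4 therefore applies without change and proves~(3).
\end{proof}

\begin{cor}\label{c:no-invariant}
For $n \geq 4$, semialgebraic $\RR^n$-modules have no complete invariant
that can be computed from a fringe presentation and whose values can
be tested for equality.  In particular, fringe presentations have no
computable normal form.
\end{cor}
\begin{proof}
Such an invariant would decide isomorphism.  Two $\RR^4$-modules are
isomorphic exactly when their pullbacks along a coordinate projection
$\RR^n \to \RR^4$ are, so Theorem~\ref{t:undecidable} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Future directions}\label{s:future}

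\subsection{Three real parameters}

Proposition~\ref{p:plane} and Theorem~\ref{t:undecidable} leave open the
isomorphism problem over~$\RR^3$.  The analogue of the table above has
one-dimensional sheets, so it leads to injective piecewise affine maps
of an interval.  Reachability for such maps is decidable when there
are two pieces \cite{GKO23}, and the general case appears to be open.

\subsection{Finite simplicial models}

Theorem~\ref{t:encoding} produces a diagram over a finite poset that
commutes up to homotopy.  It does not produce a strictly commuting
diagram of spaces.

\begin{conj}
Every semialgebraic filtration indexed by a real polyhedral group is
connected, by a zigzag of natural weak equivalences, to a
semialgebraic filtration of a finite simplicial complex by
subcomplexes.
\end{conj}

\subsection{Growth with the dimension}

The degree of the polynomial bound in Theorem~\ref{t:algorithm} grows
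very quickly with the number of parameters, because
Proposition~\ref{p:key} iterates cylindrical decomposition.  The
constructible functions of Banerjee and Basu \cite{BaB24} have singly
exponential complexity in each fixed homological degree.  It would be
valuable to know whether fringe presentations can be equally small.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
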